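\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mydef}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bo}{\mathbf{1}}

\title{Gr\"obner basis detection is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"obner basis detection (GBD) asks whether a given set of polynomials is a Gr\"obner basis for some term order. Gritzmann and Sturmfels posed the problem in 1993, and Sturmfels and Wiegelmann proved it NP-hard. Its analogue for border bases is NP-complete. We show that GBD is PSPACE-complete over the rationals and over every finite field, and that so is verifying a Gr\"obner basis for a prescribed order. Hardness holds over every field, already for three sparse polynomials $x^N,y^N,f(x,y)$ in two indeterminates, and also for terms and binomials of degree at most two. Over the rationals, every restriction on the number of indeterminates, the number of polynomials and the degree that excludes both families puts GBD in the counting hierarchy.
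\end{abstract}

\maketitle

\section{Introduction}

\noindent Most computations with polynomial ideals begin by finding a Gr\"obner basis, and this step can be very expensive. It is therefore natural to ask first whether the generators at hand already form one. The same question arises when a basis produced by a heuristic or an untrusted program has to be checked. Buchberger's criterion answers it with one division for each pair of generators, which suggests that recognising a Gr\"obner basis is easy. Perry~\cite{Perry} studied how to reduce the number of these divisions, and Shen, Guo, Liu and Zhi~\cite{Lean} automated the check in a proof assistant.

Gritzmann and Sturmfels~\cite{GS} formulated the Gr\"obner basis detection problem (GBD), in which the term order is unknown. For $s$ polynomials with at most $r$ terms and degree at most $d$, in a fixed number $n$ of indeterminates, they solved it with $O(s^{n+2}r^{2n-1}d^{(2n+1)n})$ arithmetic operations. Borovik, Duff and Shehu~\cite{BDS} implemented this method and extended it to SAGBI bases. Sturmfels and Wiegelmann~\cite{SW} proved that GBD is NP-hard, and Ananth and Dukkipati~\cite{AD2} did the same for zero-dimensional ideals. Ananth and Dukkipati~\cite{AD1} also introduced border basis detection (BBD) and settled its complexity: it is NP-complete. To our knowledge the complexity of GBD has remained undetermined. The lower bounds for ideal membership~\cite{MM,Mayr} do not settle it. They concern arbitrary generators, whereas a reduction to GBD has to write down a Gr\"obner basis on every positive instance.

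We prove that GBD is PSPACE-complete over $\QQ$ and over every finite field. More precisely, we obtain the following.
\begin{enumerate}
\item Over every field, GBD is PSPACE-hard for sets $\{x^N,y^N,f(x,y)\}$ with exponents written in binary (Theorem~\ref{main}).
\item Over every field, GBD is PSPACE-hard for zero-dimensional systems of terms and binomials of degree at most two (Theorem~\ref{quadratic}). Here the encoding of the exponents plays no role.
\item Over $\QQ$, any bounds on $n$, $s$ and $d$ that exclude both families put GBD in the counting hierarchy CH (Theorem~\ref{dichotomy}). So two indeterminates, three polynomials and degree two are all optimal unless $\mathrm{CH}=\mathrm{PSPACE}$.
\end{enumerate}
Both lower bounds persist when the term order is prescribed. Hence, unless $\mathrm{NP}=\mathrm{PSPACE}$, being a Gr\"obner basis has no short, efficiently checkable certificates of any kind, in contrast with being a border basis. Also, unless $\mathrm{P}=\mathrm{PSPACE}$, no algorithm for a fixed number $n\ge2$ of indeterminates can replace the polynomial dependence on $d$ by one on $\log d$.

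The proof of (1) turns division by $f$ into counting the walks of a bounded counter. Reachability for a bounded counter with control states is PSPACE-complete by Fearnley and Jurdzi\'nski~\cite{FJ}, and the recent preprint~\cite{OneState} shows that one state suffices. These statements are not enough here, because we need a system without cycles in which we control the number of walks modulo the characteristic. We construct one from scratch, borrowing from~\cite{FJ} the idea of keeping nested counters in the digits of one number, and from Savitch~\cite{Savitch} the doubling of computations. The proof of (2) writes machine configurations as terms, as in~\cite{MM,Mayr}; see also Kayser~\cite{Kayser} for subalgebras. The proof of (3) uses a theorem of Andrews, Garg and Schost~\cite{AGS}.

In \S\ref{prelim} we recall what we need about Gr\"obner bases. In \S\ref{result} we prove the upper bound, construct the reduction to three polynomials and prove it correct, and then treat quadratic binomials and the remaining cases.

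\section{Gr\"obner Bases}\label{prelim}

\noindent Let $\FF$ be a field. A \emph{term} of $\FF[x_1,\ldots,x_n]$ is a product $x_1^{a_1}\cdots x_n^{a_n}$, and a \emph{binomial} is a difference of two terms. A \emph{term order} $\prec$ is a well-ordering of the terms that is compatible with multiplication. The largest term of a nonzero polynomial $f$ is its leading term $\lt(f)$. Throughout, $\cF$ is a finite set of nonzero polynomials.

\begin{mydef}
A term is standard if it is divisible by no $\lt(f)$ with $f\in\cF$. The set $\cF$ is a Gr\"obner basis for $\prec$ if no nonzero element of the ideal $\langle\cF\rangle$ has a standard leading term.
\end{mydef}

\noindent The standard terms always span the quotient by $\langle\cF\rangle$, and $\cF$ is a Gr\"obner basis exactly when they are linearly independent there. So the property depends on $\prec$ only through the leading terms of the elements of $\cF$.

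\begin{mydef}
Let $f,g$ be scaled to have leading coefficient $1$, and let $t=\lcm(\lt(f),\lt(g))$. Their S-polynomial is
$S(f,g)=\frac{t}{\lt(f)}f-\frac{t}{\lt(g)}g$.
\end{mydef}

\noindent We use Buchberger's criterion in the following form; see \cite[Chapter 2]{CLO}.

\begin{theorem}\label{buchberger}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\cF$ is a Gr\"obner basis for $\prec$.
\item[(b)] For all $f,g\in\cF$, division of $S(f,g)$ by $\cF$ leaves remainder $0$.
\item[(c)] For all $f,g\in\cF$, the polynomial $S(f,g)$ is a linear combination of products $th$, where $t$ is a term, $h\in\cF$ and $t\lt(h)\prec\lcm(\lt(f),\lt(g))$.
\end{enumerate}
Pairs with coprime leading terms always satisfy the condition in {\rm(c)}.
\end{theorem}

\noindent A vector $w$ of positive integers gives the term $x_1^{a_1}\cdots x_n^{a_n}$ the \emph{weight} $\sum w_ia_i$. The next fact comes from linear programming~\cite{GS,SW}.

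\begin{lemma}\label{weights}
For every term order there is a vector $w$ of positive integers, of size polynomial in the sparse binary size of $\cF$, such that $\lt(f)$ is the unique term of largest weight in $f$ for each $f\in\cF$. Conversely, comparison by any such vector can be refined to a term order.
\end{lemma}

\section{Result}\label{result}

\noindent Fix a field $\FF$. The problem GBD over $\FF$ is the following.
\begin{quote}
Given a finite set $\cF\subset\FF[x_1,\ldots,x_n]$, is there a term order for which $\cF$ is a Gr\"obner basis?
\end{quote}
In the \emph{verification} problem the term order is prescribed, by marking the leading terms. As in \cite{GS,SW,AD1}, a polynomial is given by its nonzero coefficients and exponent vectors, written in binary. Our reductions depend only on the characteristic and produce integer coefficients, so the hardness statements make sense over any field.

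We reduce from the iteration problem ITER. An instance is a Boolean circuit computing a map $C:\{0,1\}^b\to\{0,1\}^b$. It is positive if the $2^b$-th iterate of $C$ sends $\bz=(0,\ldots,0)$ to $\bo=(1,\ldots,1)$. This problem is PSPACE-complete: let $C$ be the transition map of a polynomial space machine, coded so that $\bz$ is the initial configuration and $\bo$ is the accepting one, which $C$ fixes. Since PSPACE is closed under complement, a reduction may interchange positive and negative instances.

We need some definitions.
\begin{itemize}
\item A \emph{counter system} $(U,D,B)$ consists of a positive integer $B$ and two finite lists $U,D$ of positive integers. An \emph{up step} adds an entry of $U$, and a \emph{down step} subtracts an entry of $D$. Repeated entries count as different steps.
\item A \emph{walk} is a starting position followed by a sequence of steps, such that all positions visited lie in $[0,B]$.
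\item The system is \emph{acyclic} if no walk visits a position twice. Every walk then has at most $B$ steps.
\item We write $[z^H]P$ for the coefficient of $z^H$ in a power series $P$. If $z$ divides a polynomial $\Phi$, then $[z^H](1-\Phi)^{-1}=[z^H]\sum_{i\le H}\Phi^i$ is a polynomial in the other indeterminates.
\end{itemize}

\noindent Our first observation is that a counter system can perform many nested coefficient extractions.

\begin{lemma}\label{nested}
Let $\Psi$ be a sum of terms in $z_1,\ldots,z_m$, let $H\ge1$, and let $\theta$ be a further indeterminate. Put $\Phi_1=\theta\Psi$ and
\[
\Phi_{j+1}=[z_j^H](1-\Phi_j)^{-1}\qquad(1\le j\le m),
\]
where we assume that $z_j$ divides $\Phi_j$ in $\mathbb{Z}[\theta,z_j,\ldots,z_m]$ for each $j\le m$. From $\Psi$ and $H$ one can construct in polynomial time an acyclic counter system in which, for every $L$, the number of walks from $0$ to $B$ with exactly $L$ up steps is $[\theta^L]\Phi_{m+1}$.
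\end{lemma}

\begin{proof}
Let $E\ge1$ bound the exponents in $\Psi$. A term of $\Phi_{j+1}$ comes from at most $H$ terms of $\Phi_j$, so the exponents of the $z_i$ in $\Phi_j$ are at most $EH^{j-1}$. Put $K_j=(2EH^m+1)^{m-j}$, so that
\begin{equation}\label{nocarry}
2EH^m(K_{j+1}+\cdots+K_m)<K_j .
\end{equation}
For $1\le j\le m$ define a counter system $\Sigma_j=(U_j,D_j,B_j)$ by
\[
B_j=H(K_j+\cdots+K_m),\qquad D_j=\{H(K_j+\cdots+K_i): j\le i<m\}.
\]
Each term $\theta^\ell z_j^{a_j}\cdots z_m^{a_m}$ of $\Phi_j$, repeated according to its coefficient, gives an up step of length $\sum a_iK_i$ with \emph{label} $\theta^\ell$. The label of a walk is the product of the labels of its up steps. By \eqref{nocarry} we have $B_j<(H+1)K_j\le 2HK_j$, so no walk of $\Sigma_j$ has two consecutive down steps.

We show by descending induction that $\Sigma_j$ is acyclic and that the labels of its walks from $0$ to $B_j$ sum to $\Phi_{m+1}$. This is clear for $j=m$, where $B_m=H$ and there are no down steps.

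Let $j<m$, and consider a run of consecutive up steps of $\Sigma_j$ that starts at $p\in[0,B_{j+1}]$. Each step has $a_j\ge1$, so the run has at most $H$ steps. It ends at $hK_j+p'$, where $h$ is the sum of the exponents $a_j$ and $p'-p$ is the sum of the remaining parts of the lengths. By \eqref{nocarry}, $0\le p'<K_j$. Every down step has length $HK_j+r$ with $r\in\{0\}\cup D_{j+1}$, and $B_j=HK_j+B_{j+1}$. So if the run is followed by a down step or ends at $B_j$, then $h=H$ and $p'\le B_{j+1}$. By the definition of $\Phi_{j+1}$, such runs correspond bijectively to the up steps of $\Sigma_{j+1}$ from $p$ to $p'$, with the same labels. The down step $HK_j+r$ is then allowed exactly when $p'\ge r$, and it leads to $p'-r\in[0,B_{j+1}]$, where the next run starts.

Replace each run by the corresponding up step of $\Sigma_{j+1}$, and each down step $HK_j+r$ by $r$, omitting it if $r=0$. This is a label-preserving bijection from the walks of $\Sigma_j$ from $0$ to $B_j$ onto the walks of $\Sigma_{j+1}$ from $0$ to $B_{j+1}$. Indeed, the latter begin and end with up steps and have no consecutive down steps, so each of them lifts uniquely.

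A nonempty closed walk of $\Sigma_j$ contains a down step. Rotated to start just after that step, it starts in $[0,B_{j+1}]$, and the same replacement gives a nonempty closed walk of $\Sigma_{j+1}$. Hence $\Sigma_j$ is acyclic, and the induction is complete.

We output $\Sigma_1$. It can be computed in polynomial time, and all its up steps have label $\theta$.
\end{proof}

\subsection{GBD is in PSPACE}\label{upper}

Fix leading terms for $\cF$ and scale the leading coefficients to $1$. Define a linear map $\pi$ on polynomials as follows. If $t$ is a standard term, $\pi(t)=t$. Otherwise $\pi(t)=t-\frac{t}{\lt(f)}f$, where $f$ is the first element of $\cF$ whose leading term divides $t$. For every polynomial $g$, the iterates $\pi^i(g)$ stabilise at a remainder of $g$ on division by $\cF$.

\begin{theorem}\label{inpspace}
Over $\QQ$ and over any fixed finite field, GBD and the verification problem are in PSPACE.
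\end{theorem}

\begin{proof}
We can run through the vectors $w$ of Lemma~\ref{weights} in polynomial space, so it suffices to test Theorem~\ref{buchberger}(b) for one $w$. Choose $e$, polynomially bounded, such that the terms of all S-polynomials have weight less than $2^e$. The map $\pi$ sends a nonstandard term to a combination of terms of smaller weight. Hence $\pi^{2^e}(S)$ is a remainder of each S-polynomial $S$, and we may regard $\pi$ as a matrix indexed by the terms of weight less than $2^e$. The indices have polynomial length and each entry is computable in polynomial time.

Over a finite field, an entry of $\pi^{2^e}$ is computed in polynomial space by the recursion $\pi^{2^{i+1}}=\pi^{2^i}\pi^{2^i}$, which has depth $e$. Over $\QQ$, let $\Delta$ be a common denominator of the coefficients of $\cF$. The coefficients of $(\Delta\pi)^{2^e}(\Delta S)$ are integers with at most exponentially many bits. Such an integer is zero if and only if it vanishes modulo all positive integers of a suitable polynomial length. We run the recursion for each of these moduli in turn.
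\end{proof}

\subsection{Reduction}\label{reduction}

Let $C$ be an instance of ITER. Put $q=\operatorname{char}\FF$ if this is positive, and $q=1$ otherwise. We encode $C$ first by nested coefficients, then by a counter system, and finally by three polynomials.

A \emph{record} of \emph{type} $\tau\in\{0,1\}$ is a triple $(\tau,\alpha,\beta)$ with $\alpha,\beta\in\{0,1\}^b$. Let $m=b+2$. Define sets $X_1,\ldots,X_m$ of triples of records as follows, where $\tau,\alpha,\beta,\gamma$ are arbitrary:
\begin{align*}
X_1&=\bigl\{\bigl((0,\bz,\bz),(1,\bz,\bz),(\tau,\alpha,C(\alpha))\bigr)\bigr\},\\
X_j&=\bigl\{\bigl((0,\alpha,\beta),(1,\beta,\gamma),(\tau,\alpha,\gamma)\bigr)\bigr\}\qquad(1<j<m),\\
X_m&=\bigl\{\bigl((0,\bz,\bo),(1,\bz,\bo),(0,\bz,\bz)\bigr)\bigr\}.
\end{align*}
Let $Y_0=\{(0,\bz,\bz),(1,\bz,\bz)\}$. Let $Y_j$ consist of the records $\rho$ such that $(\rho_0,\rho_1,\rho)\in X_j$ for some $\rho_0,\rho_1\in Y_{j-1}$. By induction,
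\[
Y_j=\{(\tau,\alpha,C^{2^{j-1}}(\alpha)):\tau\in\{0,1\},\ \alpha\in\{0,1\}^b\}\qquad(1\le j<m).
\]
Thus $Y_m$ has one element if the instance is positive, and is empty otherwise. Moreover, each $\rho\in Y_j$ with $j\geq 1$ arises from \emph{exactly one} pair $\rho_0,\rho_1\in Y_{j-1}$.

Next we describe $X_j$ by linear equations. Represent a triple $(\rho_0,\rho_1,\rho)$, with $\rho_\tau$ of type $\tau$, by two groups of bits. The $4b$ \emph{source bits} are the strings in $\rho_0$ and $\rho_1$. The $4b+2$ \emph{result bits} are $(1,\alpha,\beta,0,\bz,\bz)$ if $\rho=(0,\alpha,\beta)$, and $(0,\bz,\bz,1,\alpha,\beta)$ if $\rho=(1,\alpha,\beta)$. A polynomial size circuit of NAND gates accepts exactly the representations of the elements of $X_j$. After padding, these $m$ circuits have the same number of gates.

For a gate with inputs $a,a'$ and value $g$, take a new bit $g'$ and the equation
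\[
a+a'+2g+g'=3 .
\]
It forces $g=\mathrm{NAND}(a,a')$ and determines $g'$. Add the equation $g=1$ for the output gate. We obtain a system $\mathcal{E}_j$ with coefficients in $\{0,1,2\}$ whose $0/1$ solutions correspond bijectively to the elements of $X_j$. Name its unknowns $\xi_2,\ldots,\xi_{k-1}$, with $\xi_2$ the value of a gate. The number $k$ and the right-hand sides do not depend on $j$.

We now build polynomials out of \emph{items}. Each item has a type in $\{0,\ldots,k-1\}$ and a vector in $\NN^\mu$.
\begin{itemize}
\item The coordinates of $\NN^\mu$ are one \emph{marker} for each type, one \emph{data coordinate} for each source bit, and one coordinate for each equation. They are numbered from $0$ to $\mu-1$, and coordinate $0$ is the marker of type $2$.

\item A record $(\tau,\alpha,\beta)$ is an item of type $\tau$. Its vector has $1$ in the marker of type $\tau$, has $(\alpha,\beta)$ in the $2b$ data coordinates belonging to $\rho_\tau$, and is zero elsewhere. Let $J_\tau$ be this set of $2b+1$ coordinates. The result bits representing $\rho$ are then just the entries of the vector of $\rho$ on $J_0\cup J_1$, and we index them accordingly.

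\item For $2\le i<k$ and $\varepsilon\in\{0,1\}$, stage $j$ has an item $(i,\varepsilon)$ of type $i$, which stands for the choice $\xi_i=\varepsilon$. Its vector has $1$ in the marker of type $i$. In the coordinate of each equation of $\mathcal{E}_j$ it has $\varepsilon$ times the coefficient of $\xi_i$. If $\xi_i$ is a source bit, it has $1-\varepsilon$ in the corresponding data coordinate. All other entries are zero.

\item The \emph{target} $h\in\NN^\mu$ has $1$ in all markers and data coordinates, and the right-hand sides in the coordinates of the equations.
\end{itemize}
These definitions give the following property.
\begin{quote}
$(*)$ Choose one item of each type, say $\rho_0$, $\rho_1$ and $(i,\xi_i)$ for $2\le i<k$. Their vectors sum to $h$ if and only if $\xi$ solves $\mathcal{E}_j$ and its source bits are those of $\rho_0,\rho_1$.
\end{quote}

Put $R=4kq^{2k}$ and $\langle v\rangle=\sum_l v_lR^l$ for $v\in\NN^\mu$, and let
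\[
\Omega=q^2R^\mu,\qquad M=\sum_{i=0}^{k-1}q^i,\qquad H=M\Omega+q^k\langle h\rangle .
\]
An item $\iota$ of type $\tau$ with vector $v$ has the \emph{code} $e(\iota)=\Omega+q^{k-\tau}\langle v\rangle$. Define also
\[
o(i,\varepsilon)=
\begin{cases}
R^\mu&\text{if } i=2,\\
\varepsilon\,q^{k-\tau-i}R^l&\text{if $\xi_i$ is the result bit with index } l\in J_\tau,\\
0&\text{otherwise.}
\end{cases}
\]
These are integer multiples of $R$, since $k-\tau-i\ge0$ and $0\notin J_0\cup J_1$. If the result bits of $\xi$ represent the record $\rho$, then
\begin{equation}\label{output}
\sum_{i=2}^{k-1}q^i\,o(i,\xi_i)=e(\rho).
\end{equation}
Finally, define polynomials with nonnegative integer coefficients by
\begin{gather*}
S_j(z,z')=\sum_{(i,\varepsilon)}z^{e(i,\varepsilon)}(z')^{o(i,\varepsilon)},\qquad
G_0(z)=\theta\sum_{\rho\in Y_0}z^{e(\rho)},\\
G_j(z')=[z^H]\bigl(1-G_{j-1}(z)-\theta S_j(z,z')\bigr)^{-1}\qquad(1\le j\le m),
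\end{gather*}
where the first sum is over the items $(i,\varepsilon)$ of stage $j$. Part (a) of the next lemma shows that $G_j$ is well defined. Let $L_0=1$ and $L_j=(1+q)L_{j-1}+\sum_{i=2}^{k-1}q^i$.

\begin{lemma}\label{stages}
For $0\le j\le m$ the following hold.
\begin{enumerate}
\item[(a)] Over $\mathbb{Z}$, every exponent of $z$ in $G_j(z)$ is a positive multiple of $R$.
\item[(b)] Over $\FF$, we have $G_j(z)=\kappa_j\theta^{L_j}\sum_{\rho\in Y_j}z^{e(\rho)}$, where $\kappa_j$ is a nonzero element of the prime field.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold for $j=0$. Assume them for $j-1$, and put $P=G_{j-1}(z)+\theta S_j(z,z')$.

(a) The exponents of $z$ in $P$ are multiples of $R$, except for those of the two items of type $2$. Since $H\equiv q^k\not\equiv0\pmod R$, every product of terms of $P$ that contributes to $z^H$ uses an item of type $2$. That item has a positive exponent of $z'$, and all exponents of $z'$ in $P$ are multiples of $R$.

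(b) We work over $\FF$, where by induction $P$ is a combination of terms attached to items. The entries of the vector of an item are at most $2$, and $2Mq^k<R$. So fewer than $M$ codes sum to less than $(M-1)\Omega+R^\mu\le H$. More than $M$ codes sum to at least $(M+1)\Omega>H$. Hence $G_j=[z^H]P^M$. Now
\[
P^M=\prod_{i=0}^{k-1}P\bigl(\theta^{q^i},z^{q^i},(z')^{q^i}\bigr).
\]
This is trivial if $q=1$. If $q>1$ it follows from the Frobenius map, because the coefficients of $P$ lie in the prime field.

Choose from the $i$-th factor an item of type $\tau_i$ with vector $v_i$. The resulting exponent of $z$ is $M\Omega+\langle\sum_i q^{k+i-\tau_i}v_i\rangle$. All entries of the vector in this expression, and all entries of $q^kh$, are less than $R$. So the exponent equals $H$ exactly when
\[
\sum_i q^{i-\tau_i}v_i=h .
\]
In the marker of type $\tau$ this equation reads $\sum_{i:\tau_i=\tau}q^i=q^\tau$. If $q>1$, it forces $\tau_i=i$ for all $i$. If $q=1$, it says that every type occurs once, and the $k!$ arrangements of the types contribute equally. So we may assume $\tau_i=i$, at the cost of a factor $\kappa$, where $\kappa=1$ if $q>1$ and $\kappa=k!$ if $q=1$. In both cases $\kappa\ne0$ in $\FF$.

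The condition is now $\sum v_i=h$. By $(*)$, the choices satisfying it correspond to the triples $(\rho_0,\rho_1,\rho)\in X_j$ with $\rho_0,\rho_1\in Y_{j-1}$, and hence bijectively to the records $\rho\in Y_j$. By \eqref{output}, the choice belonging to $\rho$ contributes $\kappa_{j-1}^2\theta^{L_j}(z')^{e(\rho)}$. This proves (b) with $\kappa_j=\kappa\kappa_{j-1}^2$.
\end{proof}

\begin{theorem}\label{walks}
From an instance of ITER one can construct in polynomial time an acyclic counter system $(U,D,B)$ and an integer $L\ge1$ with the following property. The number $W$ of walks from $0$ to $B$ with exactly $L$ up steps is nonzero in $\FF$ if and only if the instance is positive.
\end{theorem}

\begin{proof}
Put $z_{m+1}=1$ and, for $1\le j\le m+1$,
\[
\Phi_j=G_{j-1}(z_j)+\theta\sum_{i=j}^m(z_j\cdots z_{i-1})^H\,S_i(z_i,z_{i+1}).
\]
For $j\le m$, Lemma~\ref{stages}(a) shows that $z_j$ divides $\Phi_j$. A term from a summand with $i>j$ has degree exactly $H$ in $z_j$, so it contributes to $[z_j^H](1-\Phi_j)^{-1}$ only on its own. The other terms together contribute $G_j(z_{j+1})$. Thus $\Phi_{j+1}=[z_j^H](1-\Phi_j)^{-1}$.

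The polynomial $\Phi_1$ is $\theta$ times an explicit sum of polynomially many terms. Its exponents, and the numbers $H$ and $L=L_m$, have polynomial length and are computable in polynomial time. Apply Lemma~\ref{nested}. Since $\Phi_{m+1}=G_m(1)$, Lemma~\ref{stages}(b) gives $W=\kappa_m|Y_m|$ in $\FF$.
\end{proof}

We can now write down the instance of GBD. Delete from $U$ and $D$ all entries larger than $B$, since no walk uses them. Put
\begin{gather*}
T=2B+L+4,\qquad A=(T+1)B+L+1,\\
A'=TB+L-1,\qquad N=2A .
\end{gather*}
From now on let $\theta=xy^{-1}$, $Z=x^{T+1}y^{-T}$ and $\lambda=x^{N-A}y^{N-A'}$. Define
\[
f=\lambda\Bigl(1-\sum_{u\in U}\theta Z^u-\sum_{r\in D}Z^{-r}\Bigr),\qquad
\cF=\{x^N,\ y^N,\ f\}.
\]
Since $N-A>(T+1)B$ and $N-A'>TB+1$, all exponents in $f$ are nonnegative. The set $\cF\subset\FF[x,y]$ is computable in polynomial time.

\subsection{Correctness of reduction}

Give $x$ the weight $T$ and $y$ the weight $T+1$. Let $\prec$ compare terms by weight, and in case of a tie by the exponent of $x$. The weight of $Z$ is $0$, the weight of $\theta$ is $-1$, and $Z^{-r}$ lowers the exponent of $x$. Therefore $\lt(f)=\lambda$ for $\prec$. We come to the main theorem.

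\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\cF$ is a Gr\"obner basis for some term order.
\item[(b)] $\cF$ is a Gr\"obner basis for $\prec$.
\item[(c)] $W=0$ in $\FF$.
\end{enumerate}
Consequently, GBD for sets $\{x^N,y^N,f(x,y)\}$ is PSPACE-hard over every field, and PSPACE-complete over $\QQ$ and over every finite field.
\end{theorem}

\begin{proof}
To \emph{expand} a term $t$ divisible by $\lambda$ means to replace it by
\[
t-\frac t\lambda f=\sum_{u\in U}t\,\theta Z^u+\sum_{r\in D}t\,Z^{-r}.
\]
There is one new term for each step of the counter system, and each is smaller than $t$. We expand repeatedly without collecting equal terms, so the terms produced correspond to sequences of steps. The exponent of $Z$ records the position $p$, and the exponent of $\theta$ records the number $\ell$ of up steps. We shall expand only at positions in $[0,B]$. Since the system is acyclic, we always have $\ell\le B+1$, and hence $\ell+L<T$.

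\medskip
\noindent\textbf{Claim 1.} Up to sign, $S(f,y^N)$ reduces to $Wx^{N-1}y^{N-A'-1}$.

\noindent\textit{Proof.} The S-polynomial is, up to sign, the expansion of $t=x^{N-A}y^N$. Let this term stand for position $0$. A sequence of steps that ends at $p$ and has $\ell$ up steps gives the term
\[
t\,\theta^\ell Z^p=x^{N-A+(T+1)p+\ell}\;y^{N-Tp-\ell}.
\]
After the first expansion we treat such a term as follows.

\noindent\textit{Case (i):} $p<0$. The exponent of $y$ is at least $N+T-\ell\ge N$. We remove the term using $y^N$.

\noindent\textit{Case (ii):} $p>B$, or $p=B$ and $\ell>L$. The exponent of $x$ is $N+(T+1)(p-B)+\ell-L-1\ge N$. We remove the term using $x^N$.

\noindent\textit{Case (iii):} $0\le p<B$, or $p=B$ and $\ell<L$. The exponent of $x$ is at least $N-A$, and $Tp+\ell\le A'$. So $\lambda$ divides the term, and we expand it.

\noindent\textit{Case (iv):} $p=B$ and $\ell=L$. The term is $x^{N-1}y^{N-A'-1}$, which is standard. We keep it.

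Every term kept comes from a walk from $0$ to $B$ with $L$ up steps. Conversely, such a walk stays in $[0,B-1]$ until its last step, by acyclicity. So all its proper initial parts are expanded, and it is counted exactly once.

\medskip
\noindent\textbf{Claim 2.} $S(f,x^N)$ reduces to $0$.

\noindent\textit{Proof.} This S-polynomial is, up to sign, the expansion of $t'=x^Ny^{N-A'}$. Let this term stand for position $B$. The terms that occur are
\[
t'\,\theta^\ell Z^{p-B}=x^{N+(T+1)(p-B)+\ell}\;y^{N-L+1-Tp-\ell}.
\]
If $p\ge B$, the term is divisible by $x^N$. If $p<0$, it is divisible by $y^N$. In both cases we remove it. If $0\le p<B$, the exponent of $x$ is at least $N-(T+1)B\ge N-A$ and that of $y$ is at least $N-A'+T-\ell\ge N-A'$, so we expand it. The process ends and nothing remains.

\medskip
All terms expanded or removed after the first expansion are smaller than $t$ in Claim 1, and smaller than $t'$ in Claim 2. Also $S(x^N,y^N)=0$. So if $W=0$ in $\FF$, Theorem~\ref{buchberger}(c) shows that $\cF$ is a Gr\"obner basis for $\prec$. If $W\ne0$ in $\FF$, the ideal contains a standard term. This proves that (b) and (c) are equivalent. It remains to exclude the other term orders.

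\medskip
\noindent\textbf{Claim 3.} If $\cF$ is a Gr\"obner basis for some term order, then $\lambda$ is the leading term of $f$ for that order.

\noindent\textit{Proof.} There are $N^2-AA'$ standard terms for $\prec$, so
\begin{equation}\label{length}
\dim_\FF\FF[x,y]/\langle\cF\rangle\le N^2-AA'.
\end{equation}
Any other term of $f$ is $\lambda x^ay^{-a'}$, where $a=(T+1)\delta+\varepsilon$, $a'=T\delta+\varepsilon$, and $(\delta,\varepsilon)$ is $(u,1)$ or $(-r,0)$. The numbers $A-a$ and $A'+a'$ lie in $[0,N]$. If $\cF$ were a Gr\"obner basis with this leading term, the dimension in \eqref{length} would be $N^2-(A-a)(A'+a')$. We have $A-A'=B+2$ and $a-a'=\delta$. We also have $A'\le T(B+1)$, $T|\delta|\le|a'|$ and $aa'\ge T|a'|>0$. Therefore
\begin{align*}
(A-a)(A'+a')-AA'&=(B+2)a'-A'\delta-aa'\\
&\le(2B+3-T)\,|a'|<0,
\end{align*}
which contradicts \eqref{length}.

\medskip
Being a Gr\"obner basis depends only on the leading terms, so Claim 3 shows that (a) and (b) are equivalent. The last assertion follows from Theorems~\ref{walks} and~\ref{inpspace}.
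\end{proof}

\begin{corollary}\label{deglex}
Over every field, it is PSPACE-hard to decide whether three polynomials in two indeterminates form a Gr\"obner basis for the degree lexicographic order.
\end{corollary}

\begin{proof}
Substitute $x\mapsto x^T$ and $y\mapsto y^{T+1}$ in $\cF$. This turns $\prec$ into the degree lexicographic order with $x$ larger than $y$. It multiplies both the dimension of the quotient and the number of standard terms by $T(T+1)$. So the new set is a Gr\"obner basis for that order if and only if $\cF$ is one for $\prec$.
\end{proof}

\subsection{Quadratic binomials}

The reduction above relies on large exponents. We now give a second one, in which the degree is two and the number of indeterminates grows. Its notation is independent of \S\ref{reduction}.

A \emph{program} has finitely many states and finitely many cells, each holding a bit. Some states are \emph{halting}, and one of these is called $\mathit{acc}$. Every non-halting state $q$ has a cell $i$ attached to it and, for each bit $a$, one transition: on reading $a$ in cell $i$, write a bit $a'$ there and pass to a state $q'$.

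Take an indeterminate for each state, and two indeterminates $x_{i,0},x_{i,1}$ for each cell $i$. The states form one \emph{block} of indeterminates, and each cell gives another block. We identify a configuration with the term $q\prod_ix_{i,a_i}$, and a transition with the binomial $qx_{i,a}-q'x_{i,a'}$.

Given an instance of ITER, we can construct in polynomial time a program with the following behaviour. Started in a state $q_0$ with all cells zero, it halts after fewer than $2^e$ steps, where $e$ is polynomially bounded. It halts in $\mathit{acc}$ if and only if the instance is positive. For this it suffices to evaluate $C$ gate by gate and to count the iterations. We modify the program in two ways.

\begin{itemize}
\item \emph{A clock.} Add $e$ cells, with indeterminates $c_{j,0},c_{j,1}$ for $1\le j\le e$. For each old state $q$ add states $r_{q,1},\ldots,r_{q,e+1}$, the last of them halting. Redirect to $r_{q,1}$ every old transition that entered $q$, and add the transitions
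\[
r_{q,j}c_{j,0}-q\,c_{j,1},\qquad r_{q,j}c_{j,1}-r_{q,j+1}c_{j,0}\qquad(1\le j\le e).
\]
They increase a binary counter after each old step.

\item \emph{An entrance.} Add a cell with indeterminates $u_0,u_1$, two states $\sigma,\sigma'$, and the transitions
\[
\sigma u_a-\sigma'u_a,\qquad \sigma'u_a-q_0u_0\qquad(a=0,1).
\]
\end{itemize}
For $a=0,1$, let $t_a$ be the configuration with state $\sigma$, bit $a$ in the entrance cell, and zero in all other cells. The runs from $t_0$ and $t_1$ merge after two steps. The clock does not overflow on them, so they halt, and they halt in $\mathit{acc}$ exactly when the instance is positive.

Let $\cG$ consist of the transitions of the modified program, the terms $\mathit{acc}\cdot u_0$ and $\mathit{acc}\cdot u_1$, and all \emph{block products}, that is, products of two indeterminates of the same block, squares included. Order the indeterminates decreasingly as
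\[
\sigma,\ \sigma',\ u_1,\ (\text{all others}),\ r_{*,1},\ c_{1,1},\ r_{*,2},\ c_{2,1},\ \ldots,\ r_{*,e},\ c_{e,1},\ r_{*,e+1},
\]
where $r_{*,j}$ lists the states $r_{q,j}$ in any order. We use the corresponding degree reverse lexicographic order.

\begin{lemma}\label{machine}
$\cG$ is a Gr\"obner basis for this order.
\end{lemma}

\begin{proof}
In each transition, after cancelling a common factor, the smallest indeterminate occurs in the second term. So the first term is the leading one. The leading terms of $\cG$ are therefore distinct, and each is a block product or a state times a cell indeterminate. If two of them have a common factor, their least common multiple has degree at least two in some block. Every element of $\cG$ is homogeneous in each block separately. Hence every term of the S-polynomial is divisible by a block product, and Theorem~\ref{buchberger}(c) applies.
\end{proof}

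Write $t_0=\sigma y_1\cdots y_c$, where the $y_i$ are cell indeterminates and $y_c=u_0$. Take new indeterminates $v_0,\ldots,v_{c-1}$, put $v_c=\sigma$, and let
\[
\cF_1=\cG\cup\{t_0\},\qquad
\cF_2=\cG\cup\{v_{i-1}-v_iy_i:1\le i\le c\}\cup\{v_0\}.
\]
Both sets generate zero-dimensional ideals, because every indeterminate is nilpotent in the quotient.

\begin{theorem}\label{quadratic}
Over every field, GBD and the verification problem are PSPACE-hard for zero-dimensional systems of terms and binomials of each of the following kinds:
\begin{enumerate}
\item[(a)] homogeneous quadrics together with one squarefree term;
\item[(b)] polynomials of degree at most two.
\end{enumerate}
In {\rm(a)}, verification is hard for the degree reverse lexicographic order.
\end{theorem}

\begin{proof}
We show that $\cF_1$ and $\cF_2$ are Gr\"obner bases for explicit orders if the instance is positive, and for no order otherwise.

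Suppose that it is positive. Modulo the transitions, $t_0$ is congruent to a configuration with state $\mathit{acc}$. So $t_0\in\langle\cG\rangle$, and $\cF_1$ is a Gr\"obner basis by Lemma~\ref{machine}. For $\cF_2$, compare terms first lexicographically in $v_0,\ldots,v_{c-1}$, and then as before. The new binomials have leading terms $v_0,\ldots,v_{c-1}$, which are coprime to each other and to those of $\cG$. So $\cF_2\setminus\{v_0\}$ is a Gr\"obner basis. Its ideal contains $v_0-t_0$ and $t_0$, hence also $v_0$. Thus $\cF_2$ is a Gr\"obner basis.

Suppose now that the instance is negative and that $\cF_i$, for $i=1$ or $2$, is a Gr\"obner basis for some order $<$. Let $\Gamma$ be the set of configurations whose runs end in the same halting configuration as the run from $t_0$. It contains $t_1$, it is closed under taking successors and predecessors, and none of its elements has state $\mathit{acc}$. All its elements are congruent to $t_0$ and so lie in $\langle\cF_i\rangle$. Each of them is therefore divisible by a leading term of $\cF_i$.

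The only term occurring in $\cF_i$ that divides $t_1$ is $\sigma u_1$, and it occurs only in $\sigma u_1-\sigma'u_1$. Hence $\sigma>\sigma'$.

Let $t$ be the least element of $\Gamma$ whose state is not $\sigma$. The only terms occurring in $\cF_i$ that can divide $t$ belong to transitions. Reducing $t$ by a transition gives a successor or predecessor $t'\in\Gamma$ with $t'<t$. By the choice of $t$, the state of $t'$ is $\sigma$. The only transitions involving $\sigma$ are $\sigma u_a-\sigma'u_a$, so $t'/t=\sigma/\sigma'$. Thus $t'>t$, a contradiction.
\end{proof}

\subsection{The remaining cases}

For $n,s,d\in\{1,2,\ldots\}\cup\{\infty\}$, let $\mathrm{GBD}(n,s,d)$ be the restriction of GBD over $\QQ$ to at most $n$ indeterminates, at most $s$ polynomials and degree at most $d$. Recall that the counting hierarchy CH is the union of the classes $\mathrm{PP},\mathrm{PP}^{\mathrm{PP}},\ldots$. It lies in PSPACE, and it contains $\mathrm{NP}^X$ and $\mathrm{BPP}^X$ for every $X\in\mathrm{CH}$.

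We use the following theorem of Andrews, Garg and Schost~\cite{AGS}. \emph{The number of distinct complex solutions of a system of polynomial equations over $\QQ$ with finitely many solutions is computable in polynomial time with an oracle in CH.} The polynomials may be given by straight-line programs, since adding an indeterminate for each gate does not change the number of solutions.

\begin{lemma}\label{gcd}
Given nonzero sparse $f,g\in\QQ[x_1,\ldots,x_n]$ and an integer $\delta$, deciding whether $\deg\gcd(f,g)=\delta$ is in CH.
\end{lemma}

\begin{proof}
The powers of the indeterminates that divide $f$ and $g$ can be read off and removed. Let $f$ have $r$ terms. In characteristic zero, a nonzero root of a univariate polynomial with at most $r$ terms has multiplicity less than $r$, by the Vandermonde determinant. Applying this in each indeterminate, we see that every irreducible factor of $f$ has multiplicity less than $r$.

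Let $P$ be the squarefree part of $fg$. The univariate polynomial $P(\alpha+\beta z)$ has $\deg P$ distinct roots for all $(\alpha,\beta)\in\QQ^{2n}$ outside a hypersurface of degree $O((\deg P)^2)$, given by its leading coefficient and its discriminant. A random integer point with coordinates of polynomial length avoids this hypersurface with probability at least $2/3$. For such a point let $\tilde f,\tilde g$ be the restrictions of $f,g$ to the line $\alpha+\beta z$. Then
\[
\deg\gcd(f,g)=\sum_{j=0}^{r-1}\#\bigl\{z\in\mathbb{C}:\tilde f^{(i)}(z)=\tilde g^{(i)}(z)=0\text{ for all } 0\le i\le j\bigr\},
\]
because both sides equal $\deg\gcd(\tilde f,\tilde g)$. These derivatives have straight-line programs of polynomial size, obtained by repeated squaring of truncated Taylor series. By the theorem just quoted, the problem lies in $\mathrm{BPP}^X$ for some $X\in\mathrm{CH}$.
\end{proof}

\begin{theorem}\label{dichotomy}
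$\mathrm{GBD}(n,s,d)$ is PSPACE-complete if
\[
n\ge2,\ s\ge3,\ d=\infty\qquad\text{or}\qquad n=s=\infty,\ d\ge2 .
\]
In all other cases it lies in CH, and even in NP when $d$ is finite.
\end{theorem}

\begin{proof}
The first assertion follows from Theorems~\ref{inpspace}, \ref{main} and~\ref{quadratic}. For the second, guess a vector $w$ as in Lemma~\ref{weights} and refine it to a term order. It remains to verify that $\cF$ is a Gr\"obner basis for that order. Let $\pi$ be as in \S\ref{upper}.

\noindent\textit{Case (i):} $d=1$. The map $\pi$ does not raise degrees, so it acts on the polynomials of degree at most $2$. This space has polynomial dimension $k$, and $\pi^k$ computes the remainders of the S-polynomials in polynomial time.

\noindent\textit{Case (ii):} $d$ is finite, and $n$ or $s$ is finite. At most $c=\min(n,sd)$ indeterminates occur in leading terms. If the weights of the others are set to zero, each leading term remains strictly heaviest in its polynomial. The inequalities that express this have at most $c$ unknowns and integer coefficients in $[-d,d]$. There are only finitely many such systems, so ours has a positive integer solution bounded in terms of $c$ and $d$. Hence a bounded number of applications of $\pi$ computes the remainders, again in polynomial time.

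\noindent\textit{Case (iii):} $n=1$. Let $f\in\cF$ have the least degree. Then $\cF$ is a Gr\"obner basis if and only if $\deg\gcd(f,g)=\deg f$ for all $g\in\cF$. Apply Lemma~\ref{gcd}.

\noindent\textit{Case (iv):} $s\le2$. A single polynomial is always a Gr\"obner basis, so let $\cF=\{f,g\}$ and $h=\gcd(f,g)$. By \cite[Lemma 3.3.1]{AL}, $\cF$ is a Gr\"obner basis if and only if $\lt(f/h)$ and $\lt(g/h)$ are coprime. As $\lt(h)$ divides $\gcd(\lt(f),\lt(g))$, this happens exactly when these two terms have the same weight. Substitute $x_i\mapsto x_i^{w_i}$ for all $i$. This is a finite map of affine space, so coprime polynomials remain coprime. The weight of $\lt(h)$ is therefore the degree of the greatest common divisor of the images of $f$ and $g$, and Lemma~\ref{gcd} applies.

These cases cover all remaining triples $(n,s,d)$.
\end{proof}

\noindent The argument of Case (i) also applies to homogeneous polynomials of bounded degree. So homogeneity and bounded degree cannot be required together in Theorem~\ref{quadratic} unless $\mathrm{NP}=\mathrm{PSPACE}$.

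\section{Conclusion}

Detecting and verifying Gr\"obner bases are both PSPACE-complete, already for three polynomials in two indeterminates and for quadratic binomial systems. Unless $\mathrm{NP}=\mathrm{PSPACE}$, they are thus strictly harder than detecting border bases. We have not determined the exact complexity, inside the counting hierarchy, of the cases of one indeterminate and of two polynomials. Both contain the problem of testing divisibility of sparse univariate polynomials.

\end{document}
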